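\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathsf{T}}

\title{The resolving power of permutation patterns\\ for two-dimensional copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-dimensional copula, or permuton, is determined by its pattern
probabilities, but any statistical procedure uses patterns up to some length $k$
only. We determine what is lost by this truncation. If the distributions of the
patterns of length $k$ under two copulas are within $\delta\le 1/2$ in total
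variation, then the supremum distance of the copulas is at most of order
$(k\min\{k,\log(1/\delta)\})^{-1/2}$, and this order is attained for all $k$ and
$\delta$. In particular, there are explicit copulas at distance of order $1/k$
that give the same probability to each of the $k!$ patterns, and the same order
holds for long permutations with identical pattern counts. It follows that no
finite set of patterns characterizes symmetry or the equality of two copulas.
We find the uniform separation rate, logarithmic at best, of the pattern-based
Cram\'er--von Mises tests, and we construct tests with patterns of length
$O(\sqrt n)$ that attain the optimal rate $n^{-1/2}$. We also obtain the minimax
rate for estimating a copula from the ranks in stratified samples.

\medskip\noindent
\emph{Keywords:} Copula, goodness-of-fit test, inverse counting lemma, minimax
rate, moment problem, permutation pattern, permuton, test for symmetry,
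two-sample test.
\end{abstract}

\section{Introduction}\label{sec:intro}

The rank plot of a two-dimensional sample of size $n$ without ties is the graph
of a permutation $\Pi_n$, and each subsample of size $k$ defines a pattern of
length $k$. If the marginal distributions are continuous then the probabilities
of these patterns depend on the underlying copula $C$ only. Hoppen et
al.~\cite{Hopp} showed that, taken together, they also determine $C$. Pattern
probabilities may therefore be regarded as the moments of a copula. Baringhaus
and Gr\"ubel~\cite{BG} use this point of view to construct goodness-of-fit tests,
two-sample tests and tests for symmetry. These are consistent against all fixed
alternatives if the maximal pattern length tends to infinity with $n$.

For the hypothesis of independence a bounded length is enough.
Hoeffding's test~\cite{Hoeffding} uses length five, and Yanagimoto~\cite{Yana}
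showed that length four suffices; see also~\cite{BD,KP}. Further copulas that
are determined by finitely many pattern probabilities appear in~\cite{GGKK}.
In~\cite{BG} the question is raised whether linear combinations of pattern
frequencies can be put to similar use for other hypotheses, such as symmetry.
This question, and also the choice of the maximal length, lead to a truncated
moment problem: How far apart can two copulas be if their probabilities for the
patterns of length $k$ agree, or nearly agree? In the theory of combinatorial
limits an answer is called an inverse counting lemma.

Consider exact agreement first. The sampling lemma in~\cite{Hopp} gives an upper
bound of order $k^{-1/4}$, and standard results on empirical distribution
functions improve this to $k^{-1/2}$. The ordinary mixed moments of degree less
than $k$ are linear functions of the pattern probabilities of length $k$,
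see~\cite[Section~2.1]{BFW}, so that polynomial approximation even leads to
$1/k$. However, this argument uses only about $k^2/2$ of the $k!$ available
numbers. The others are nonlinear functionals of the copula, and the case of
independence shows that they can be far more informative. The best lower bound
that we know of is $\exp(-O(\log^2k))$. It comes from the words with identical
subsequence counts constructed by Dud\'\i k and Schulman~\cite{DS}, which Ma,
Zhong and Zhang~\cite{MZZ} transferred to permutations.

We show that $1/k$ is the true order, and we solve the approximate problem as
well. If the two pattern distributions are allowed to differ by $\delta\le1/2$ in
total variation, then the largest possible distance of the copulas is, up to
absolute constants,
\begin{equation}\label{eq:rate}
   \frac{1}{\sqrt{k\,\min\{k,\log(1/\delta)\}}}\,.
\end{equation}
Two ideas from other areas enter the proof. The copulas with identical pattern
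probabilities switch between two regimes at Chebyshev nodes. These are the pulse
times that Uhrig~\cite{Uhrig} introduced for the protection of a quantum bit
against dephasing, and the cancellation in Lemma~\ref{lem:uhrig} below is due to
Yang and Liu~\cite{YL}. We are not aware of an earlier use for ranks or
permutations. For the upper bound we estimate the Bernstein coefficients of
polynomials, as has been done for mixtures of binomial distributions
in~\cite{TKV,VKVK}, where rates similar to~\eqref{eq:rate} arise. The mixture
problem is linear in the unknown distribution, and its lower bounds do not carry
over to patterns. Also, in order to cover all $\delta$ we need a localized
coefficient bound without polynomial factors.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:main} we
prove~\eqref{eq:rate} and its counterpart for finite permutations.
Section~\ref{sec:tests} deals with tests. We show that symmetry has no
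characterization by patterns of bounded length, we find the rate at which the
Cram\'er--von Mises tests of~\cite{BG} separate hypothesis and alternative, and
we construct tests with the optimal rate. In Section~\ref{sec:strata} we show
that~\eqref{eq:rate} also is the minimax rate for estimating a copula from many
short permutations.

\section{Basic concepts and notation}\label{sec:notation}

A copula $C$ is the distribution function of a probability measure on $[0,1]^2$
with uniform marginals. We write $\|\cdot\|$ for the supremum norm on $[0,1]^2$.
The rectangular distance of~\cite{Hopp} between $C$ and $D$ lies between
$\|C-D\|$ and $4\|C-D\|$, so our results apply to it too.

Let $Z_i=(X_i,Y_i)$, $i=1,\ldots,n$, be a sample from $C$. Arranging the
$Y$-values in the order of increasing $X$-values gives the \emph{concomitants}
$Y_{[1]},\ldots,Y_{[n]}$. Their rank vector is $\Pi_n$, a random element of the
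set $\bS_n$ of permutations of $\{1,\ldots,n\}$. For $\sigma\in\bS_k$ let
$|\sigma|=k$ and $t(C,\sigma)=P(\Pi_k=\sigma)$. For $\pi\in\bS_n$, $n\ge k$, let
$t(\pi,\sigma)$ be the fraction of the $k$-element sets of positions at which the
values of $\pi$ are in the same relative order as those of $\sigma$. Subsampling
in two stages shows that
\begin{equation}\label{eq:back}
  t(C,\sigma)=\sum_{\rho\in\bS_l}t(C,\rho)\,t(\rho,\sigma)
     \quad\text{for }|\sigma|\le l,
\end{equation}
and the same holds with $\pi$ in place of $C$ if $l\le n$. Hence
\begin{equation*}
   d_k(C,D):=\frac12\sum_{\sigma\in\bS_k}\bigl|t(C,\sigma)-t(D,\sigma)\bigr|
\end{equation*}
is nondecreasing in $k$. Our main object is the modulus
\begin{equation*}
   \omega_k(\delta):=\sup\bigl\{\|C-D\|:\ C,D\text{ copulas with }
                                d_k(C,D)\le\delta\bigr\}.
\end{equation*}

Let $T_n(\sigma)=t(\Pi_n,\sigma)$. As in~\cite{BG}, a linear combination of the
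$T_n(\sigma)$ with $|\sigma|\le k\le n$ is a \emph{linear pattern statistic} of
degree at most $k$. Its expectation is the same combination of the $t(C,\sigma)$.
A $U$-statistic is of this type if its kernel has $k$ arguments and depends only
on the relative order of their $x$-values and of their $y$-values.

The transpose $\bar C(u,v)=C(v,u)$ satisfies $t(\bar C,\sigma)=t(C,\sigma^{-1})$,
and $C$ is \emph{symmetric} if $\bar C=C$. For $\pi\in\bS_n$ let $\check C(\pi)$
be the copula that spreads mass $1/n$ uniformly over each of the squares
$[\frac{i-1}n,\frac in]\times[\frac{\pi(i)-1}n,\frac{\pi(i)}n]$.

The letters $c$ and $K$ denote positive absolute constants that may change from
line to line, and $K_0,K_1,K_2\ge1$ are fixed absolute constants. We will use the
following consequence of Kiefer's inequality~\cite{Kiefer}: If $H_m$ is the
empirical distribution function of a sample of size $m$ from any distribution
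function $H$ on $\bR$ or $\bR^2$, then
\begin{equation}\label{eq:kiefer}
   E\sup_z|H_m(z)-H(z)|^2\le K/m.
\end{equation}

\section{A sharp inverse counting theorem}\label{sec:main}

\subsection{Copulas that patterns cannot separate}\label{subsec:twins}

Let $\psi(y)=1$ for $y\le1/2$ and $\psi(y)=-1$ for $y>1/2$. For a measurable
function $w:[0,1]\to[-1,1]$ put $I_w(u)=\int_0^uw(x)\,dx$. If $I_w(1)=0$ then
$1+w(x)\psi(y)$ is the density of the copula
$C_w(u,v)=uv+I_w(u)\min\{v,1-v\}$, and
\begin{equation}\label{eq:dist}
   \|C_w-C_{-w}\|=\max_{0\le u\le1}|I_w(u)|.
\end{equation}
The concomitants in a sample of size $k$ from $C_w$ have the joint density
\begin{equation}\label{eq:conco}
  f_w(y_1,\ldots,y_k)=k!\int_{0<x_1<\cdots<x_k<1}\
       \prod_{i=1}^k\bigl(1+w(x_i)\psi(y_i)\bigr)\,dx_1\cdots dx_k .
\end{equation}
As $\Pi_k$ is a function of the concomitants, $d_k(C_w,C_{-w})$ is at most the
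total variation distance of $f_w$ and $f_{-w}$.

We use two functions $w$, both derived from the square wave
$g(t)=\operatorname{sign}(\sin t)$. For an integer $N\ge2$ the first is defined
by
\begin{equation*}
   w_N\Bigl(\frac{1-\cos\theta}{2}\Bigr)=g(N\theta),\quad 0\le\theta\le\pi.
\end{equation*}
The next lemma is from~\cite{YL}; we include a proof.

\begin{lemma}\label{lem:uhrig}
If $k<N$ and $e_1,\ldots,e_k\in\{0,1\}$ have an odd sum, then
\begin{equation*}
  \int_{0<x_1<\cdots<x_k<1}\ \prod_{i=1}^k w_N(x_i)^{e_i}\,dx_1\cdots dx_k=0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $F_0\equiv1$ and, for $1\le j\le k$ and $\theta\in\bR$,
\begin{equation*}
  G_j(\theta)=\tfrac12F_{j-1}(\theta)\,g(N\theta)^{e_j}\sin\theta,\qquad
  F_j(\theta)=\int_0^\theta G_j(\tau)\,d\tau .
\end{equation*}
The integral in the lemma is $F_k(\pi)$. Put $m_j=e_1+\cdots+e_j$ and
$\Lambda_j=m_jN+2N\bZ+\{-j,\ldots,j\}$. We claim that $F_j$ has period $2\pi$,
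that $F_j(-\theta)=(-1)^{m_j}F_j(\theta)$, and that the Fourier coefficients of
$F_j$ vanish outside $\Lambda_j$.

This is clear for $j=0$. Suppose that it holds for $j-1$. The function
$g(N\theta)$ is odd with frequencies in $N+2N\bZ$, and $\sin\theta$ is odd with
frequencies $\pm1$. Hence $G_j$ has its frequencies in $\Lambda_j$, and
$G_j(-\theta)=-(-1)^{m_j}G_j(\theta)$. Further, $G_j$ has mean zero: If $m_j$ is
even then $G_j$ is odd, and if $m_j$ is odd then $0\notin\Lambda_j$ because
$j<N$. Thus $F_j$ is periodic, has the stated parity, and has the same nonzero
frequencies as $G_j$. The frequency $0$ belongs to $\Lambda_j$ if $m_j$ is even.
If $m_j$ is odd then it does not occur, as $F_j$ is odd. This proves the claim.

Finally, $F_k$ is odd and has period $2\pi$, so $F_k(\pi)=0$.
\end{proof}

With $k=1$ the lemma gives $I_{w_N}(1)=0$, so that $A_N:=C_{w_N}$ and
$B_N:=C_{-w_N}$ are copulas.

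\begin{proposition}\label{prop:exact}
For all $k<N$ we have $d_k(A_N,B_N)=0$. Further,
\begin{equation*}
   \frac1{2N}\ \le\ \frac12\sin\frac{\pi}{2N}\ \le\ \|A_N-B_N\|
             \ \le\ \frac12\tan\frac{\pi}{2N}\,.
\end{equation*}
\end{proposition}

\begin{proof}
Expand the product in~\eqref{eq:conco}. The terms with an even number of factors
$w$ are the same for $w_N$ and $-w_N$, and the others vanish by
Lemma~\ref{lem:uhrig}. Hence $f_{w_N}=f_{-w_N}$.

Let $h=\pi/(2N)$ and $x_i=(1-\cos 2ih)/2$ for $0\le i\le N$. On $(x_{i-1},x_i)$
the function $w_N$ equals $(-1)^{i-1}$, and
\begin{equation*}
  x_i-x_{i-1}=\sin h\,\sin(2i-1)h
             =\tfrac12\tan h\,\bigl(\sin 2ih+\sin(2i-2)h\bigr).
\end{equation*}
The alternating sum of these lengths telescopes, and we get
$|I_{w_N}(x_i)|=\frac12\tan h\,\sin2ih$. The maximum of $\sin 2ih$ over $i$ lies
between $\cos h$ and $1$. Now use~\eqref{eq:dist}.
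\end{proof}

The second construction gives up exact equality in return for a larger distance.
Let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop:gauss}
Let $k\in\bN$, $0<\delta\le1/2$, $\lambda=2\sqrt{k\log(1/\delta)}$ and
$w(x)=g(\lambda\Phi^{-1}(x))$. Then $C_w$ and $C_{-w}$ are copulas with
\begin{equation*}
   d_k(C_w,C_{-w})\le\delta,\qquad
   \|C_w-C_{-w}\|\ge\frac1{20\sqrt{k\log(1/\delta)}}\,.
\end{equation*}
\end{proposition}

\begin{proof}
As $g$ is odd, $I_w(1)=0$. Write $X_i=\Phi(\xi_i)$ with independent standard
normal variables $\xi_1,\ldots,\xi_k$. Let $\bar\xi$ be their mean and
$\xi_{(1)}<\cdots<\xi_{(k)}$ their order statistics. Given the $\xi_i$, the
concomitants under $C_w$ are independent with densities
\begin{equation*}
   y\mapsto1+g\bigl(\lambda\bar\xi+\lambda(\xi_{(i)}-\bar\xi)\bigr)\,\psi(y).
\end{equation*}
Since $-g(t)=g(t+\pi)$, the same holds under $C_{-w}$ with $\lambda\bar\xi+\pi$
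in place of the first summand $\lambda\bar\xi$. The differences
$\xi_{(i)}-\bar\xi$ are jointly independent of $\bar\xi$. Thus $f_w$ and $f_{-w}$
are obtained by applying one and the same Markov kernel to the angles
$\lambda\bar\xi$ and $\lambda\bar\xi+\pi$, taken modulo $2\pi$. The variance of
$\lambda\bar\xi$ is $4\log(1/\delta)$, so the first angle has the density
$(2\pi)^{-1}(1+2\sum_{m\ge1}\delta^{2m^2}\cos mt)$. The shift by $\pi$ changes
the sign of the terms with odd $m$. It follows that
\begin{equation*}
  d_k(C_w,C_{-w})\le\frac1\pi\sum_{m\text{ odd}}\delta^{2m^2}
      \int_0^{2\pi}|\cos mt|\,dt
   \le\frac4\pi\,\frac{\delta^2}{1-\delta^2}\le\delta .
\end{equation*}
Further, $\lambda\ge1$, and $w=1$ on the interval $(1/2,\Phi(1/\lambda))$. This
interval has length at least $\Phi'(1)/\lambda\ge1/(5\lambda)$. Hence
$\max|I_w|\ge1/(10\lambda)$, and~\eqref{eq:dist} applies.
\end{proof}

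\subsection{Estimating a copula by linear pattern statistics}\label{subsec:est}

Let $(r)_l=r(r-1)\cdots(r-l+1)$. The Bernstein coefficients of a polynomial
$q(x)=\sum_lc_lx^l$ of degree at most $M$ are
\begin{equation*}
   \beta_Mq(r)=\sum_lc_l\,\frac{(r)_l}{(M)_l},\quad r=0,\ldots,M.
\end{equation*}
If $R$ is binomial with parameters $M$ and $x$ then $E\beta_Mq(R)=q(x)$. Also,
\begin{equation}\label{eq:diff}
   \beta_Mq(M)=q(1),\qquad
   \beta_Mq(r+1)-\beta_Mq(r)=\frac1M\,\beta_{M-1}q'(r).
\end{equation}
If $\zeta\in\{0,1\}^M$ has $r$ entries equal to one, then $(r)_l/(M)_l$ is the
average of $\prod_{i\in I}\zeta_i$ over all $l$-element subsets $I$ of
$\{1,\ldots,M\}$. In particular, if $\deg q\le j\le M$ then
\begin{equation}\label{eq:avg}
   \beta_Mq(r)=\binom Mj^{-1}\sum_{\#I=j}\beta_jq\Bigl(\sum_{i\in I}\zeta_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:bern}
If $\deg q\le M$, $0\le r\le M$ and $t=r/M$ then, with $0^0=1$,
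\begin{equation*}
   |\beta_Mq(r)|\le\sum_{l=0}^M\Bigl(\frac lM\Bigr)^{l/2}\,\frac{|q^{(l)}(t)|}{l!}\,.
\end{equation*}
\end{lemma}

\begin{proof}
By Taylor's formula it is enough to consider $q(x)=(x-t)^l$ with $1\le l\le M$.
With $\zeta$ as above, $\beta_Mq(r)$ then is the average of
$\prod_{i\in I}(\zeta_i-t)$ over the $l$-element sets $I$. Thus
$\binom Ml\beta_Mq(r)$ is the coefficient of $z^l$ in
$F(z)=\prod_{i=1}^M(1+z(\zeta_i-t))$. We have $\sum_i(\zeta_i-t)=0$ and
$\sum_i(\zeta_i-t)^2\le M/4$. The inequality
$|1+a|\le\exp(\operatorname{Re}a+|a|^2/2)$ for complex $a$ therefore gives
$|F(z)|\le\exp(M|z|^2/8)$. By Cauchy's estimate on the circle $|z|^2=4l/M$ the
coefficient is at most $(eM/(4l))^{l/2}$ in absolute value. The assertion follows
with $\binom Ml\ge(M/l)^l$ and $e<4$.
\end{proof}

We next approximate indicator functions by polynomials. For odd $\nu\in\bN$ let
$\Ch_\nu$ be the Chebyshev polynomial, so that
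$\Ch_\nu(\sin\theta)=\pm\sin\nu\theta$. We use the Jackson type kernel
$J(y)=\kappa\,(\Ch_\nu(y)/y)^4$, with $\kappa$ chosen such that
$\int_{-1}^1J(y)\,dy=1$, and we put
\begin{equation*}
   \varphi_u(x)=\int_{(x-u)/2}^1J(y)\,dy,\quad 0\le u\le1.
\end{equation*}
This is a polynomial in $x$ of degree $4\nu-3$, and $0\le\varphi_u\le1$ on
$[0,1]$.

\begin{lemma}\label{lem:thresh}
For all $u\in[0,1]$ we have $\int_0^1|\varphi_u(x)-1(x\le u)|\,dx\le K/\nu$.
If $m\ge4\nu$ then there are real numbers $\alpha_u(0),\ldots,\alpha_u(m)$ with
\begin{equation*}
   \beta_m\varphi_u(r)=\sum_{s=r}^m\alpha_u(s)\ \text{ for }0\le r\le m,\qquad
   \sum_{s=0}^m|\alpha_u(s)|\le Ke^{K\nu^2/m}.
\end{equation*}
\end{lemma}

\begin{proof}
For real $y$ we have $|\Ch_\nu(y)/y|\ge2\nu/\pi$ if $|y|\le1/\nu$, so that
$\kappa\le K\nu^{-3}$. Also, $|\Ch_\nu(y)/y|\le\min\{\nu,1/|y|\}$ on $[-1,1]$.
Hence a random variable $\eta$ with density $J$ on $[-1,1]$ satisfies
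$E|\eta|\le K/\nu$. As $\varphi_u(x)=P(x\le u+2\eta)$ on $[0,1]$, the integral in
the lemma is at most $2E|\eta|$.

For the second part we need a bound for $J$ at complex arguments. Let
$y_0\in[-\frac12,\frac12]$ and $|y-y_0|\le\rho$. Write $y=\sin(a+ib)$ with
$a,b\in\bR$. Then
\begin{equation*}
   |y-y_0|^2=(\sin a-y_0\cosh b)^2+(1-y_0^2)\sinh^2b,
\end{equation*}
so that $|b|\le2\rho$ and $|\Ch_\nu(y)|\le e^{2\nu\rho}$. The case $y_0=0$,
$\rho=1/\nu$ and the maximum principle show that $|\Ch_\nu(y)/y|\le e^2\nu$ for
$|y|\le1/\nu$. Together these bounds give
$|\Ch_\nu(y)/y|\le K\nu e^{2\nu\rho}/(1+\nu|y|)$. With
$1+\nu|y_0|\le(1+\nu|y|)e^{\nu\rho}$ we arrive at
\begin{equation}\label{eq:J}
   |J(y)|\le K\nu\,e^{12\nu\rho}\,(1+\nu|y_0|)^{-4}.
\end{equation}

Let $M=m-1$, $t=r/M$ and $q(x)=\varphi_u'(x)=-\frac12J((x-u)/2)$. We apply
Cauchy's estimate on the circle with center $t$ and radius $l/\nu$, and
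use~\eqref{eq:J} with $y_0=(t-u)/2$ and $\rho=l/(2\nu)$. This leads to
\begin{equation*}
   \frac{|q^{(l)}(t)|}{l!}\le K\nu\,\Bigl(\frac{e^6\nu}{l}\Bigr)^l
          \Bigl(1+\frac{\nu|t-u|}2\Bigr)^{-4},
\end{equation*}
which also holds for $l=0$ if the power is read as $1$. Put $A=e^{12}\nu^2/M$. By
the Cauchy--Schwarz inequality,
\begin{equation*}
  \sum_{l\ge0}\Bigl(\frac Al\Bigr)^{l/2}
   \le\Bigl(\sum_{l\ge0}\frac{(2A)^l}{l!}\Bigr)^{1/2}
      \Bigl(\sum_{l\ge0}2^{-l}\Bigr)^{1/2}=\sqrt2\,e^A.
\end{equation*}
Lemma~\ref{lem:bern} now gives
$|\beta_Mq(r)|\le K\nu e^A(1+\nu|r/M-u|/2)^{-4}$. The last factor has sum at most
$2+4M/(3\nu)$ over $r=0,\ldots,M$. By~\eqref{eq:diff} we may therefore take
$\alpha_u(s)=-\beta_Mq(s)/m$ for $s<m$, and $\alpha_u(m)=\varphi_u(1)$.
\end{proof}

With $j=4\nu-3$ and $z_i=(x_i,y_i)$ let
\begin{equation*}
  h_{u,v}(z_0,\ldots,z_{2j})
   =\beta_j\varphi_u\Bigl(\sum_{i=1}^j1(x_i<x_0)\Bigr)\,
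    \beta_j\varphi_v\Bigl(\sum_{i=j+1}^{2j}1(y_i<y_0)\Bigr).
\end{equation*}
Let $\hat C_{n,\nu}(u,v)$ be the average of
$h_{u,v}(Z_{i_0},\ldots,Z_{i_{2j}})$ over all tuples of distinct indices in
$\{1,\ldots,n\}$. This is a linear pattern statistic of degree at most $8\nu-5$.
Given the first argument of the kernel, the two sums are independent and
binomial. Hence
\begin{equation*}
   E\hat C_{n,\nu}(u,v)=C^{[\nu]}(u,v):=\int\varphi_u(x)\varphi_v(y)\,dC(x,y).
\end{equation*}

\begin{proposition}\label{prop:est}
For all copulas $C$, all odd $\nu$ and all $n\ge12\nu$,
\begin{equation*}
  \|C^{[\nu]}-C\|\le\frac{K_1}{\nu},\qquad
  E\|\hat C_{n,\nu}-C^{[\nu]}\|^2\le\frac{K_2}{n}\,e^{K_2\nu^2/n}.
\end{equation*}
\end{proposition}

\begin{proof}
The first bound follows from Lemma~\ref{lem:thresh}, as $0\le\varphi_u\le1$ and
$C$ has uniform marginals.

For the second let $m=\lfloor n/3\rfloor$, so that $m\ge4\nu$ and $m\ge n/4$. For
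$i\le m$ let $R_i$ be the number of $X_{m+1},\ldots,X_{2m}$ below $X_i$, and let
$R_i'$ be the number of $Y_{2m+1},\ldots,Y_{3m}$ below $Y_i$. Put
\begin{equation*}
  \tilde C(u,v)=\frac1m\sum_{i=1}^m\beta_m\varphi_u(R_i)\,\beta_m\varphi_v(R_i').
\end{equation*}
By~\eqref{eq:avg} this is an average of values of $h_{u,v}$ at tuples with
distinct indices. Its average over all $n!$ relabelings of the sample is
therefore $\hat C_{n,\nu}(u,v)$. By convexity it is enough to prove the bound
for $\tilde C$. Lemma~\ref{lem:thresh} gives
\begin{equation*}
  \tilde C(u,v)=\sum_{r,s=0}^m\alpha_u(r)\alpha_v(s)\,G(r,s),\qquad
  G(r,s):=\frac1m\,\#\{i\le m:\,R_i\le r,\ R_i'\le s\},
\end{equation*}
and thus
\begin{equation}\label{eq:G}
  \|\tilde C-E\tilde C\|\le Ke^{K\nu^2/m}\max_{r,s}|G(r,s)-EG(r,s)|.
\end{equation}
Let $H_m$ be the empirical distribution function of $Z_1,\ldots,Z_m$. Let $\xi_r$
and $\eta_s$ be the order statistics of $X_{m+1},\ldots,X_{2m}$ and of
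$Y_{2m+1},\ldots,Y_{3m}$, with $\xi_{m+1}=\eta_{m+1}=1$. Almost surely,
$G(r,s)=H_m(\xi_{r+1},\eta_{s+1})$. A copula is $1$-Lipschitz in each argument,
hence
\begin{equation*}
 \max_{r,s}\Bigl|G(r,s)-C\Bigl(\frac{r+1}{m+1},\frac{s+1}{m+1}\Bigr)\Bigr|
 \le\|H_m-C\|+\max_r\Bigl|\xi_r-\frac r{m+1}\Bigr|
             +\max_s\Bigl|\eta_s-\frac s{m+1}\Bigr|.
\end{equation*}
By~\eqref{eq:kiefer} each term on the right has second moment at most $K/m$. The
same then holds for the maximum in~\eqref{eq:G}.
\end{proof}

\subsection{The order of the modulus}\label{subsec:modulus}

We can now prove our main result. We put $\log(1/0)=\infty$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ with the following properties.

\emph{(a)} If $C$ and $D$ are copulas with $\eps=\|C-D\|$, and if
$k\eps\ge K_0$, then
\begin{equation*}
    d_k(C,D)\ge\exp\Bigl(-\frac{K_0}{k\eps^2}\Bigr).
\end{equation*}

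\emph{(b)} For all $k\in\bN$ and $0\le\delta\le1/2$,
\begin{equation*}
  \frac{1}{20\sqrt{k\min\{k,\log(1/\delta)\}}}\ \le\ \omega_k(\delta)\ \le\
  \frac{K_0}{\sqrt{k\min\{k,\log(1/\delta)\}}}\,.
\end{equation*}
In particular, $1/(2k+2)\le\omega_k(0)\le K_0/k$.
\end{theorem}

\begin{proof}
(a) Choose $(u,v)$ with $|C(u,v)-D(u,v)|=\eps$. Let $\nu$ be the smallest odd
integer with $\nu\ge4K_1/\eps$. Then $\nu\le6K_1/\eps$, and $k\ge12\nu$ if
$K_0\ge72K_1$. The statistic $\hat C_{k,\nu}(u,v)$ is a function $L$ of $\Pi_k$.
By Proposition~\ref{prop:est} its expectations under $C$ and $D$ differ by some
$\Delta\ge\eps/2$, and both variances are at most
$V=K_2k^{-1}\exp(K_2\nu^2/k)$.

Let $\mu$ be the midpoint of the two expectations, and let $P=t(C,\cdot)$ and
$Q=t(D,\cdot)$. We sum over those $\sigma\in\bS_k$ for which $P+Q>0$. By the
Cauchy--Schwarz inequality,
\begin{align*}
  \Delta^2=\Bigl(\sum(L-\mu)(P-Q)\Bigr)^2
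   &\le\sum(L-\mu)^2(P+Q)\cdot\sum\frac{(P-Q)^2}{P+Q}\\
   &\le\Bigl(2V+\frac{\Delta^2}2\Bigr)\cdot2\,d_k(C,D).
\end{align*}
With $x=1/(k\eps^2)$ it follows that
\begin{equation*}
  \frac1{d_k(C,D)}\le1+\frac{16V}{\eps^2}\le1+Kxe^{Kx}\le e^{2Kx},
\end{equation*}
which proves (a) for large enough $K_0$.

(b) Suppose that $d_k(C,D)\le\delta$ and let $\eps=\|C-D\|$. By (a), either
$\eps<K_0/k$, or $\delta>0$ and $\eps^2\le K_0/(k\log(1/\delta))$. This gives the
upper bound. The lower bounds follow from Proposition~\ref{prop:exact}, with
$N=k+1$, and from Proposition~\ref{prop:gauss}.
\end{proof}

\begin{remark}
(a) The discontinuities of the densities are not essential. For the equality of
the pattern probabilities in Proposition~\ref{prop:exact} we only needed that
$g$ is odd with $g(t+\pi)=-g(t)$, that $\int_0^1\psi(y)\,dy=0$, and that both
functions are bounded by $1$. We may take a smooth $\psi$ with
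$0<\max|\psi|\le1/2$, and a smooth $g\not\equiv0$ that is nonnegative on
$[0,\pi]$ and vanishes near the multiples of $\pi$. Then both densities are
infinitely differentiable with values in $[1/2,3/2]$. The integral of $w_N$ over
a central interval $(x_{i-1},x_i)$ shows that the distance is still of order
$1/N$.

(b) For even $N$ the distance of $A_N$ and $B_N$ is attained at $(1/2,1/2)$. Thus
even the single number $C(1/2,1/2)$, or equivalently Blomqvist's beta, can in
general be recovered from the patterns of length $k$ only up to an error of order
$1/k$.

(c) The modulus refers to the worst case. At particular copulas, such as the
independence copula, much better bounds hold.
\end{remark}

\subsection{Finite permutations}\label{subsec:finite}

The multiset of the patterns of length $k$ in a permutation is known as its
$k$-deck. The least $k$ for which the $k$-deck determines every element of
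$\bS_n$ is not known; see~\cite{MZZ} for bounds. We do not settle this question,
but we obtain the exact order of the error in approximate reconstruction. The
switching points of $w_N$ are in general irrational, and we have to remove the
rounding errors completely. For this we use words similar to those in the
semigroup laws of nilpotent groups~\cite{NT}, together with the passage from
words to permutations in~\cite{MZZ}.

For a word $x=x_1\cdots x_n$ in the letters $a,b$ let
$M(x)=(1+x_1)\cdots(1+x_n)$, regarded as a polynomial in two noncommuting
variables. The coefficient of a word $z$ in $M(x)$ is the number of occurrences
of $z$ as a subsequence of $x$. We say that the pair $(x,y)$ has \emph{defect $D$
in degree $j$} if $M(x)-M(y)$ has no terms of degree less than $j$ and its part
of degree $j$ is $D$. Defects in the same degree add up if pairs are concatenated
componentwise. We need a classical theorem of Magnus and Witt,
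see~\cite[Chapter~5]{MKS}: If an element of the free group has the Magnus
expansion $1+D+(\text{terms of degree}>j)$, with $D$ homogeneous of degree $j$,
then $D$ is an integer linear combination of the brackets
$[\cdots[[c_1,c_2],c_3],\ldots,c_j]$ with $c_i\in\{a,b\}$. Here $[D,c]=Dc-cD$.
Applied to $xy^{-1}$ this shows that every defect has such a representation.

\begin{theorem}\label{thm:finite}
If $\pi,\rho\in\bS_n$ have the same $k$-deck, where $k\le n$, then
$\|\check C(\pi)-\check C(\rho)\|\le K_0/k$. For each $k$ and all sufficiently
large $n$ there are $\pi,\rho\in\bS_n$ with the same $k$-deck and
$\|\check C(\pi)-\check C(\rho)\|\ge1/(3k+3)$.
\end{theorem}

\begin{proof}
Take a sample of size $k$ from $\check C(\pi)$. Condition on the number of
occupied squares and on their multiplicities, read from left to right. Then the
set of occupied squares is uniformly distributed, and the points within each
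square form an independent uniform permutation. Hence $t(\check C(\pi),\sigma)$,
$\sigma\in\bS_k$, depends only on $n$ and on the pattern frequencies of $\pi$ up
to length $k$. The first statement now follows from~\eqref{eq:back} and
Theorem~\ref{thm:main}.

For the second statement we fix $k$ and let $n\to\infty$. Put $w=w_{k+1}$ and
$n'=\lfloor0.9\,n\rfloor$. Let $x$ be the word of length $n'$ with $x_i=a$ if
$w(i/n')\ge0$ and $x_i=b$ otherwise. Let $y$ arise from $x$ by exchanging the
letters. For $j\le k$ the number of occurrences in $x$ of a word of length $j$,
divided by $(n')^j$, converges to the integral of $\prod_{i}(1\pm w(t_i))/2$ over
$0<t_1<\cdots<t_j<1$, with signs given by the letters. By Lemma~\ref{lem:uhrig}
the limit for $y$ is the same. Thus
\begin{equation}\label{eq:small}
  \text{the coefficients of degree $j$ in $M(x)-M(y)$ are $o(n^j)$, for }j\le k.
\end{equation}
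This remains true if words of length $o(n)$ are appended to $x$ and $y$.

We next construct correcting pairs. For a letter $c$, the pair consisting of
$c^m$ and the empty word has defect $mc$ in degree one. Suppose that $(P,Q)$ has
defect $D$ in degree $i$. Let $R=c^m$, let $Q_1$ be the linear part of $M(Q)$,
and let $F=M(P)-M(Q)$. Then
\begin{align*}
   M(PRQ)-M(QRP)&=F\,M(R)M(Q)-M(Q)M(R)\,F,\\
   M(QP)-M(PQ)&=M(Q)\,F-F\,M(Q).
\end{align*}
The two pairs therefore have the defects $[D,mc+Q_1]$ and $-[D,Q_1]$ in degree
$i+1$, and their concatenation has defect $m[D,c]$. Exchanging the two words of a
pair changes the sign of its defect. By induction, for all integers
$m_1,\ldots,m_j\ge0$ there are pairs of length $O(\max_im_i)$ with the defects
$\pm m_1\cdots m_j[\cdots[c_1,c_2],\ldots,c_j]$ in degree $j$. A nonnegative
integer less than $B^j$ is a sum of $j$ such products with all $m_i\le B$, as can
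be seen from its expansion in base $B$.

Now suppose that $(x,y)$ satisfies~\eqref{eq:small} and has a defect $D$ in
degree $j\le k$, which is initially the case for $j=1$. The brackets of degree
$j$ generate a lattice that contains $D$. Using a fixed basis of this lattice we
can write $D$ as an integer combination of the brackets with coefficients
$o(n^j)$. By the previous paragraph, with $B=o(n)$, there is a pair of words of
length $o(n)$ with defect $-D$. We append it to $(x,y)$. After $k$ such steps,
$M(x)$ and $M(y)$ agree up to degree $k$. In particular the two words have the
same length, which is $n'+o(n)$. We extend both to length $n$ by a common suffix,
which preserves the agreement.

For a word $z$ with $s$ letters $a$ let $\pi(z)$ be the permutation that has the
values $1,\ldots,s$ at the positions of these letters and the remaining values at
the other positions, both in increasing order. The pattern of $\pi(z)$ at any set
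of positions is the image under $\pi$ of the corresponding subsequence of $z$.
Hence $\pi(x)$ and $\pi(y)$ have the same $k$-deck. The words $x$ and $y$ have
the same number $s$ of letters $a$, and $\check C(\pi(x))(i/n,s/n)$ is $1/n$
times the number of these among $x_1,\ldots,x_i$. For $i=\lfloor un'\rfloor$ the
difference between this value and the one for $y$ converges to $0.9\,I_w(u)$. By
Proposition~\ref{prop:exact}, $\max|I_w|\ge1/(2k+2)$.
\end{proof}

\section{Nonparametric tests}\label{sec:tests}

We consider the three problems treated in~\cite{BG}. In the goodness-of-fit
problem (GF) we observe $\Pi_n$ from $C$ and test $C=C_0$. In the two-sample
problem (TS) we observe independent permutations from $C_1$ and $C_2$, for
simplicity both of length $n$, and test $C_1=C_2$. In the symmetry problem (SY)
we test $C=\bar C$. The \emph{discrepancy} of a model is $\|C-C_0\|$,
$\|C_1-C_2\|$ and $\|C-\bar C\|$ respectively. We are interested in the smallest
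discrepancy that a test detects uniformly in the copulas involved.

\subsection{Hypotheses without a finite characterization}\label{subsec:sym}

Proposition~\ref{prop:exact} shows that finitely many patterns cannot
characterize the equality of two copulas. For symmetry we use the skew sum
$A\ominus B$ of two copulas. It puts mass $1/2$ on each of the squares
$[0,\frac12]\times[\frac12,1]$ and $[\frac12,1]\times[0,\frac12]$, distributed
according to rescaled copies of $A$ and $B$ respectively. The transpose of
$A\ominus B$ is $\bar B\ominus\bar A$. Hence $A\ominus\bar A$ is symmetric,
whereas $C=B\ominus\bar A$ satisfies
\begin{equation}\label{eq:skew}
   \|C-\bar C\|\ge\tfrac12\|A-B\|,\qquad d_k(C,A\ominus\bar A)\le d_k(A,B).
\end{equation}
For the first inequality note that $C$ and $\bar C$ equal $\frac12B(2u,2v-1)$ and
$\frac12A(2u,2v-1)$ on the upper left square. For the second, condition on the
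number of sample points in this square and use that $d_k$ is nondecreasing in
$k$. Together with Proposition~\ref{prop:exact} and Theorem~\ref{thm:main} this
proves the following result.

\begin{theorem}\label{thm:sym}
For each $k$ there are a symmetric copula $S$ and a copula $C$ with
$\|C-\bar C\|\ge1/(4k+4)$ such that every linear pattern statistic of degree at
most $k$ has the same expectation under $C$ as under $S$. Conversely, if a copula
$C$ satisfies $t(C,\sigma)=t(C,\sigma^{-1})$ for all $\sigma\in\bS_k$, then
$\|C-\bar C\|\le K_0/k$.
\end{theorem}

Thus no function of finitely many pattern probabilities, linear or not, vanishes
exactly at the symmetric copulas. The characterizations of independence by
Hoeffding and Yanagimoto have no analogue for symmetry.

\subsection{Cram\'er--von Mises type tests}\label{subsec:cvm}

The tests in~\cite{BG} use the weights
$p_\sigma=\gamma\,|\sigma|!^{-2}2^{-|\sigma|}$, with $\gamma=1/(e^{1/2}-1)$, and
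truncation parameters $k_n\le n$ with $k_n\to\infty$. Their test statistics are
\begin{equation*}
   Q_n=n\sum_{|\sigma|\le k_n}p_\sigma|\sigma|^{-2}\,D_n(\sigma)^2.
\end{equation*}
Here $D_n(\sigma)$ is $T_n(\sigma)-t(C_0,\sigma)$ for GF,
$(T_n^{(1)}(\sigma)-T_n^{(2)}(\sigma))/\sqrt2$ for TS, and
$T_n(\sigma)-T_n(\sigma^{-1})$ for SY.

Let $\bH$ be the $\ell^2$-space over all patterns with the weights $p_\sigma$.
For a sample from a copula $C_n$ put
$W_n(\sigma)=\sqrt n\,|\sigma|^{-1}(T_n(\sigma)-t(C_n,\sigma))$ if
$|\sigma|\le k_n$, and $W_n(\sigma)=0$ otherwise. We use two facts
from~\cite[Theorem~2 and its proof]{BG}. First, $E\|W_n\|_\bH^2\le K$ for all
$C_n$. Secondly, if $C_n$ converges weakly to $C$ then $W_n$ converges in
distribution in $\bH$ to a centered Gaussian process that depends on $C$ only.
Let
\begin{equation*}
    r_n=\max\Bigl\{\frac1{k_n},\ \frac{\log\log n}{\log n}\Bigr\}.
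\end{equation*}

\begin{theorem}\label{thm:cvm}
The following holds for each of the problems GF, TS and SY.

\emph{(a)} Under the hypothesis, $EQ_n\le K$. Along every sequence of models with
discrepancies $\eps_n\ge8K_0r_n$ we have $Q_n\to\infty$ in probability.

\emph{(b)} There are a sequence of models in the hypothesis and a sequence of
models with discrepancies $\eps_n\ge cr_n$ along which $Q_n$ has the same limit
distribution. In the problem GF both sequences use the same copulas $C_0$.
\end{theorem}

\begin{proof}
Write $Q_n=\|V_n+m_n\|^2_\bH$, where
$m_n(\sigma)=\sqrt n\,|\sigma|^{-1}ED_n(\sigma)1(|\sigma|\le k_n)$. The centered
part $V_n(\sigma)$ equals $W_n(\sigma)$,
$(W_n^{(1)}(\sigma)-W_n^{(2)}(\sigma))/\sqrt2$ or
$W_n(\sigma)-W_n(\sigma^{-1})$. Hence $E\|V_n\|_\bH^2\le K$ in all models, and
$m_n=0$ under the hypothesis.

(a) Let $k=\lceil K_0/\eps_n\rceil$. Then $k\le2K_0/\eps_n\le1/(4r_n)$, so that
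$k\le k_n$ and $k^{k}\le n^{1/4}$ for large $n$. By Theorem~\ref{thm:main}(a) the
two copulas that define the discrepancy satisfy $d_k\ge e^{-k}$. We keep only the
patterns of length $k$ and use the Cauchy--Schwarz inequality to obtain
\begin{equation*}
  \|m_n\|_\bH^2\ \ge\ \frac n2\cdot\frac{\gamma}{k^2\,2^k\,k!^2}\cdot
        \frac{4e^{-2k}}{k!}\ \ge\ n^{1/4-o(1)}\ \to\ \infty .
\end{equation*}

(b) Let $k=\min\{k_n,\lceil\log n/\log\log n\rceil\}$, $A=A_{k+1}$ and
$B=B_{k+1}$. For GF we take $C_0=A$ and compare $C=A$ with $C=B$. For TS we
compare $(A,A)$ with $(A,B)$, and for SY we compare $A\ominus\bar A$ with
$B\ominus\bar A$. The alternatives have discrepancy at least
$1/(4k+4)\ge cr_n$, and they satisfy $m_n(\sigma)=0$ for $|\sigma|\le k$. If
$k=k_n$ then $m_n=0$. Otherwise
\begin{equation*}
   \|m_n\|_\bH^2\le2n\gamma\sum_{l>k}\frac1{2^l\,l!^2}\le\frac{Kn}{k!^2}
        =n^{-1+o(1)}.
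\end{equation*}
By Proposition~\ref{prop:exact}, both $A$ and $B$ converge to the independence
copula as $n\to\infty$. Hence $V_n$ has the same limit distribution along the two
sequences, and the statement follows with Slutsky's theorem.
\end{proof}

Part (a) shows that the $(1-\alpha)$-quantiles of $Q_n$ under the hypothesis are
bounded by $K/\alpha$, so the power tends to one if $\eps_n\ge8K_0r_n$. For GF
and TS the limit in (b) is the one for the independence copula. Its distribution
function is continuous and strictly increasing on $[0,\infty)$,
see~\cite[proof of Theorem~5]{BG}. Hence the power along the alternatives in (b)
tends to $\alpha$ for all critical values that converge in probability to the
$(1-\alpha)$-quantile of this limit, in particular for the exact critical values
in the problem GF. The uniform separation rate is thus $r_n$, and lengths beyond
$\log n/\log\log n$ do not improve it.

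\begin{remark}
For fixed truncation the failure is exact, and other weights do not help. Let
$C_0=A_{k+1}$. The reflection $y\mapsto1-y$ maps $A_{k+1}$ to $B_{k+1}$ and a
pattern $\sigma$ to its complement $\sigma^c$. Hence
$t(C_0,\sigma^c)=t(B_{k+1},\sigma)=t(C_0,\sigma)$ for $|\sigma|\le k$. It follows
that every function of $(T_n(\sigma)-t(C_0,\sigma))_{|\sigma|\le k}$ that is
invariant under taking complements has the same distribution under $B_{k+1}$ as
under $C_0$, for all $n\ge k$. This includes the Cram\'er--von Mises and
Kolmogorov--Smirnov type statistics with any weights that depend on $|\sigma|$
only. At $B_{k+1}$ their power equals their size.
\end{remark}

\subsection{Tests with the optimal rate}\label{subsec:opt}

Individual long patterns are too rare to be useful, but suitable linear
combinations of their frequencies have small variance. Let $k\ge3$, $n\ge144$ and
$0<\alpha\le1/4$. Let $\nu$ be the largest odd integer with $8\nu-5\le k$ and
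$\nu\le\sqrt n$, and put $\tau=(K_2e^{K_2}/(\alpha n))^{1/2}$. For GF, TS and SY
respectively we reject the hypothesis if
\begin{equation*}
  \|\hat C_{n,\nu}-C_0^{[\nu]}\|>\tau,\quad
  \|\hat C^{(1)}_{n,\nu}-\hat C^{(2)}_{n,\nu}\|>2\tau,\quad
  \sup_{u,v}|\hat C_{n,\nu}(u,v)-\hat C_{n,\nu}(v,u)|>2\tau .
\end{equation*}
These tests use patterns of length at most $\min\{k,8\sqrt n\}$. The first one
depends on $C_0$ only through the probabilities of such patterns.

\begin{theorem}\label{thm:opt}
\emph{(a)} The three tests have level $\alpha$. Their power is at least
$1-\alpha$ in all models with discrepancy at least $K(1/k+1/\sqrt{\alpha n})$.

\emph{(b)} For TS, for SY, and for GF with a suitable $C_0$, every test of level
$\alpha$ based on the observed permutations has power at most $1/2$ in some model
with discrepancy at least $1/(48\sqrt n)$.

\emph{(c)} Suppose that for each $C_0$ we have a test of level $\alpha$ for GF
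that depends on $C_0$ only through $t(C_0,\sigma)$, $|\sigma|\le k$. Then, for
some $C_0$, the power is at most $\alpha$ at an alternative with discrepancy at
least $1/(2k+2)$.
\end{theorem}

\begin{proof}
(a) We have $n\ge12\nu$ and $\nu^2\le n$, so Proposition~\ref{prop:est} gives
$E\|\hat C_{n,\nu}-C^{[\nu]}\|^2\le\alpha\tau^2$. Each test statistic is the
supremum norm of a process. By the inequalities of Minkowski and Markov, with
probability at least $1-\alpha$ the norm of the centered process does not exceed
the critical value. The mean of the process vanishes under the hypothesis, and
its norm is at least $\eps-2K_1/\nu$ at discrepancy $\eps$. Hence the level is
$\alpha$, and the power is at least $1-\alpha$ if $\eps>4\tau+2K_1/\nu$. Finally,
$1/\nu\le K(1/k+1/\sqrt n)$.

(b) Proposition~\ref{prop:gauss} with $k=n$ and $\delta=1/4$ provides copulas
$A,B$ with $d_n(A,B)\le1/4$ and $\|A-B\|\ge1/(24\sqrt n)$. Form the pairs of
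models as in the proof of Theorem~\ref{thm:cvm}(b), and use~\eqref{eq:skew} for
SY. The two distributions of the data are within $1/4$ in total variation, so the
power is at most $\alpha+1/4$.

(c) The tests for $C_0=A_{k+1}$ and for $C_0=B_{k+1}$ are the same. This test
rejects with probability at most $\alpha$ under $B_{k+1}$.
\end{proof}

For the goodness-of-fit tests in (c) the optimal uniform separation rate is
therefore $1/k+1/\sqrt n$. Patterns of length of order $\sqrt n$ are necessary
and sufficient for the rate $1/\sqrt n$.

\section{Estimation from stratified samples}\label{sec:strata}

Suppose that the data come in $m$ independent strata, each a sample of size $k$.
The strata share a copula $C$, but each has its own unknown continuous marginal
distributions, and we use the ranks within the strata. We then observe $m$
independent copies of $\Pi_k$. Let
\begin{equation*}
   R(m,k)=\inf_{\tilde C}\ \sup_{C}\ \sup_{0\le u,v\le1}
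            E\bigl|\tilde C(u,v)-C(u,v)\bigr|,
\end{equation*}
where the infimum is taken over all estimators based on these permutations.

\begin{theorem}\label{thm:strata}
For all $m,k\in\bN$,
\begin{equation*}
   \frac{c}{\sqrt{k\min\{k,\log2m\}}}\ \le\ R(m,k)\ \le\
   \frac{K}{\sqrt{k\min\{k,\log2m\}}}\,.
\end{equation*}
\end{theorem}

\begin{proof}
Put $\ell=\min\{k,\log2m\}$. By Theorem~\ref{thm:main} with $\delta=1/(2m)$ there
are copulas $C,D$ and a point $(u,v)$ such that $d_k(C,D)\le1/(2m)$ and
$\eps:=|C(u,v)-D(u,v)|\ge c/\sqrt{k\ell}$. The two distributions of the data are
within $1/2$ in total variation. Hence, for any estimator, the two risks at
$(u,v)$ have sum at least $\eps/2$.

For the upper bound let $c_1=1/(12\sqrt{K_2})$. If $c_1\sqrt{k\ell}<1$ then the
trivial bound $R(m,k)\le1$ is enough. Otherwise let $\nu$ be the largest odd
integer with $\nu\le c_1\sqrt{k\ell}$. Then $\nu\ge c_1\sqrt{k\ell}/3$,
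$12\nu\le k$ and $K_2\nu^2/k\le\ell/2$. We average $\hat C_{k,\nu}(u,v)$ over the
strata. By Proposition~\ref{prop:est} the bias is at most $K/\sqrt{k\ell}$, and
the variance is at most
\begin{equation*}
   \frac{K_2\,e^{\ell/2}}{km}\le\frac{K_2\sqrt2}{k\sqrt m}\le\frac K{k\ell}\,.
   \qedhere
\end{equation*}
\end{proof}

With common marginals the rate would be $(mk)^{-1/2}$. With marginals that vary
between the strata the number of strata enters only through its logarithm, and
beyond $m=e^k$ further strata do not change the order of the risk.

\end{document}
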